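\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Pre-factor and logarithmic suppression of the interaction stimulated relaxation of two-level systems in glasses} Burin, Kagan and coworkers \cite{BK,review} predicted that two-level systems (TLS) with a $U_0/R^3$ interaction equilibrate without phonons. Flip-flops of TLS pairs cause spectral diffusion, which in turn brings new pairs to resonance. The dephasing and relaxation rates scale as $\tau_2^{-1}\sim\chi^2T$ and $\tau_1^{-1}=c\chi^3T$. Here $\chi=P_0U_0\lesssim10^{-3}$, $P_0$ is the TLS density of states, and $\hbar=k_B=1$. Scaling leaves $c$ open, while experiments call for $c\gtrsim10^3$.

Bodea and W\"urger \cite{BW} sought the missing factor in resonant triples. Burin and Polishchuk \cite{BP} showed that the triple amplitude is too small, and suggested instead that nonresonant terms may turn $\chi$ into $\chi|\ln\chi|$. Later treatments \cite{later} are, to our knowledge, also scaling estimates, and the echo study \cite{echo}, which used $c\sim10$, posed the pre-factor as an open problem. Here we calculate it and find that it is not a constant. For $\chi\to0$, a TLS with energy $E\sim T$ and tunneling amplitude $\Delta_0=E\sin\theta$ relaxes at the rate
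\begin{equation}
\frac{1}{\tau_1}=\frac{\pi^8I}{27}\,\frac{\chi^3T}{L}\,\sin\theta\,F(\theta)
\left[1+O\!\left(\frac{\ln L}{L}\right)\right],
\label{main}
\end{equation}
where $L=\ln(1/\chi)$ and
\begin{equation}
\begin{aligned}
F(\theta)&=\int_0^{\pi/2}\sqrt{\cos\theta+\cos\theta'}\,d\theta',\\
I&=\int_0^{\pi/2}\cos\theta\,F(\theta)\,d\theta\approx1.854 .
\end{aligned}
\label{FI}
\end{equation}
For symmetric TLS, $F(\pi/2)\approx1.198$ and $c\approx780/L$. The logarithm therefore slows the relaxation down.

It arises because Lorentzian spectral diffusion brings a pair back to the same resonance many times. Such saturation is known for a TLS driven by an ac field in a prescribed noise \cite{driven,BM}. The new point is that here the saturated pairs themselves generate the noise. The noise then has memory and a scale-dependent strength, and the equation for this strength can be closed and solved.

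The derivation is an asymptotic one, in the manner of kinetic theory: the neglected terms are estimated on the solution. It is not a mathematical theorem about the Schr\"odinger equation. We take one input from Refs.~\cite{BK,review}, that resonant pairs dephase each other in a finite time. The value of that time drops out.

We use the standard Hamiltonian
\begin{equation}
H=-\sum_i(\Delta_iS_i^z+\Delta_{0i}S_i^x)-\sum_{i<j}U_{ij}S_i^zS_j^z
\end{equation}
with $U_{ij}=u_{ij}/R_{ij}^3$ and Poisson positions. The $u_{ij}$ are independent and symmetric in sign, with $\langle|u_{ij}|\rangle=U_0$. The TLS density is $P_0\,d\Delta\,d\Delta_0/\Delta_0=P_0\,dE\,d\theta/\sin\theta$, with $\Delta>0$ as in Refs.~\cite{echo,BM}. (If the same $P_0$ refers to each sign of $\Delta$, replace $\chi$ by $2\chi$.) In the basis of single-TLS eigenstates the flip-flop amplitude is $J=\frac14|U_{ij}|\sin\theta_i\sin\theta_j$, and a flip of TLS $k$ shifts $E_i$ by $\pm U_{ik}\cos\theta_i\cos\theta_k$. Couplings in the range $dU$ occupy the mean volume $(4\pi/3)U_0\,dU/U^2$. A TLS with angle $\theta$ thus has
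\begin{equation}
dN=\frac{\pi}{3}\chi\sin\theta\;d\theta'\,d\epsilon_0\,\frac{dJ}{J^2}
\label{dN}
\end{equation}
partners with angle $\theta'$, initial detuning $\epsilon_0$ and amplitude $J$.

Consider first the motion of the detuning $\epsilon(t)$ of a pair at times $\tau_2\ll t\ll\tau_1$. We treat the histories of its neighbors as classical and mutually independent, and check both properties below. Nothing is assumed about the memory within one history. Take successive time intervals of lengths $s_a$. Let $X_a$ be the change of $\epsilon$ in interval $a$, and let $x_a=0,\pm1$ be the change of the occupation of one neighbor. The Poisson average \cite{SD}, with $\int_0^\infty(1-\cos qU)\,dU/U^2=\pi|q|/2$, gives
\begin{equation}
\Big\langle e^{i\sum_a\kappa_aX_a}\Big\rangle
=\exp\Big(-b\int d\mu\,\Big|\sum_a\kappa_ax_a\Big|\Big).
\label{gen}
\end{equation}
Here $b=\cos\theta+\cos\theta'$, and $\mu$ is a positive measure on the histories of a single TLS,
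\begin{equation}
\int d\mu\,Y=\frac{2\pi^2}{3}\chi\int_0^\infty dE\int_0^{\pi/2}d\theta\,\cot\theta\,\langle Y\rangle_{E,\theta}.
\end{equation}
A single increment over time $t$ is Lorentzian with half-width $bw(t)$, where $w=\int d\mu\,|x|$. Let $C(\theta,t)$ be the mean normalized autocorrelation function of the occupation, which will turn out not to depend on $E$. With $f=1/(1+e^{E/T})$ one has $\langle|x|\rangle=2f(1-f)(1-C)$ and $\int_0^\infty2f(1-f)\,dE=T$. Hence
\begin{equation}
w(t)=\frac{2\pi^2}{3}\chi T\int_0^{\pi/2}d\theta\,\cot\theta\,[1-C(\theta,t)].
\label{w}
\end{equation}
We look for a solution in which $w(t)/t$ varies as a power of $\ell=\ln(t/\tau_2)$. Other power laws are excluded below.

Next we find the response of a pair to this noise. Let $(1-z)/2$ be the probability that it has flipped. Eliminating the coherence from the Bloch equations gives, exactly,
\begin{equation}
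\dot z(t)=-4J^2\int_0^tdt'\,\cos\Big(\int_{t'}^t\epsilon\,dt''\Big)\,z(t').
\label{bloch}
\end{equation}
The $m$th iteration contains $m$ coherent periods. By Eq.~(\ref{gen}), periods separated by $s\gg\tau_2$ have lengths $\xi\sim1/w(s)\ll\tau_2$, so $\epsilon$ is constant within each of them. A period at time $t'$ then contributes $-2J^2\int_{-\infty}^\infty d\xi\,e^{i\xi\epsilon(t')}=-4\pi J^2\delta(\epsilon(t'))$, and the series is that of
\begin{equation}
z=e^{-g\lambda},\qquad g=4\pi J^2,\qquad \lambda=\int_0^t\delta(\epsilon(t'))\,dt'.
\end{equation}
Separations $s\lesssim\tau_2$ are to be cut off; their contribution is restored below. Integration over $\epsilon_0$ removes one delta function:
\begin{equation}
\begin{aligned}
\int d\epsilon_0\langle\lambda^{n+1}\rangle&=(n+1)!\int d^ns\,\Big(t-\sum_as_a\Big)_{\!+}\rho_n,\\
\rho_n&=\int\frac{d^n\kappa}{(2\pi)^n}\,e^{-b\int d\mu\,|\sum_a\kappa_ax_a|}.
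\end{aligned}
\label{mom}
\end{equation}
Here $\rho_n$ is the probability density of $n$ successive returns to resonance after times $s_1,\dots,s_n$.

Since the noise has memory, $\rho_n$ is not a product. It obeys, however, three exact inequalities. Put $w_a=w(s_a)$, $\rho_n^0=\prod_a(\pi bw_a)^{-1}$ and $Y=\sum_a\kappa_ax_a$. The first is $\rho_n\ge\rho_n^0$, which follows from $\int d\mu\,|Y|\le\sum_a|\kappa_a|w_a$.

For the second, label the intervals in order of increasing length. Let $\Omega_a$ be the set of histories with $x_a\ne0$ and $x_{a'}=0$ for all $a'<a$. These sets are disjoint, and $w_a-\sum_{a'<a}w_{a'}\le\mu(\Omega_a)\le w_a$. On $\Omega_a$ we have $|Y|\ge|\kappa_a|-\sum_{a'>a}|\kappa_{a'}|$. Summing over $a$ yields
\begin{equation}
\int d\mu\,|Y|\ge\sum_a|\kappa_a|\Big(w_a-2\sum_{a'<a}w_{a'}\Big).
\end{equation}
Therefore, if $\eta=\max_a\sum_{a'<a}w_{a'}/w_a$ is less than $1/2$,
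\begin{equation}
\rho_n\le(1-2\eta)^{-n}\rho_n^0 .
\label{sep}
\end{equation}
Returns on widely different time scales thus factorize, whatever the memory.

The third covers comparable intervals. It requires $w$ to be increasing and concave, as the solution below is. Label the intervals in time order and put $M_{aa'}=\int d\mu\,x_ax_{a'}$, so that $M_{aa}=w_a$. Because $|x_a|\le1$, we have $\int d\mu\,|Y|\ge|(M\kappa)_a|$ for every $a$. Averaging over $a$ and integrating gives $\rho_n\le(n/\pi b)^n/\det M$. For two intervals separated by a gap $r$,
\[
2M_{aa'}=w(s_a+r+s_{a'})-w(s_a+r)-w(r+s_{a'})+w(r),
\]
which is nonpositive by concavity. If the intervals on one side of $a$ have total length $S$, the moduli of the elements of row $a$ on that side add up to $[w_a+w(S)-w(s_a+S)]/2\le w_a/2$. So $M$ is diagonally dominant. Such a matrix satisfies $\det M\ge\prod_a(M_{aa}-\sum_{a'>a}|M_{aa'}|)$ \cite{Price}, and we obtain
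\begin{equation}
\rho_n\le(2n)^n\rho_n^0 .
\label{comp}
\end{equation}

Each integral over $s_a$ in Eq.~(\ref{mom}) is logarithmic, with a range of order $\ell$ in $\ln s_a$. By Eqs.~(\ref{sep}) and (\ref{comp}), $\rho_n/\rho_n^0-1$ is bounded, and it decays exponentially with the smallest distance between the $\ln s_a$. Its relative contribution is therefore $O(1/\ell)$, as is that of the region $s_a\sim t$. Consequently
\begin{equation}
\begin{aligned}
\int d\epsilon_0\langle\lambda^{n+1}\rangle&=(n+1)!\,t\,G^n\,[1+O(1/\ell)],\\
G&=\frac{y^2}{\pi b},\qquad y^2(t)=\int_{\tau_2}^t\frac{ds}{w(s)}.
\end{aligned}
\label{G}
\end{equation}
These moments determine an exponential distribution of $\lambda$ with mean $G$ and total weight $t/G$. For Markov processes this is the Darling--Kac law \cite{DK}. Averaging $z$ with this distribution gives, for any value of $gG$,
\begin{equation}
\int d\epsilon_0\,\langle1-z\rangle=\frac{gt}{1+gG}.
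\label{sat}
\end{equation}

The strong-coupling limit $t/G$ also follows by counting. A pair that has arrived at resonance accumulates $\lambda=G$ on average, while $\int d\epsilon_0\langle\lambda\rangle=t$ exactly. Hence only a measure $t/G$ of detunings ever arrives, however large $J$ is. For $J\gg1/\tau_2$ the resonance has a width $\sim J$, which only moves the lower cutoff in $G$ to the time at which $w\sim J$. For constant $w/t$, Eq.~(\ref{sat}) with this cutoff agrees with the solution of the master equation for a driven TLS in Ref.~\cite{BM}.

We can now close the equations. An excited TLS flips with unexcited partners, whose fraction is $1-f$, and an unexcited one with the fraction $f$. The sum of the two flip probabilities is $1-C$, so $1-C=\frac12\int dN\,\langle1-z\rangle$, independently of $E$. Using Eqs.~(\ref{dN}), (\ref{sat}) and $\int_0^\infty4\pi\,dJ/(1+4\pi GJ^2)=\pi^{3/2}/\sqrt G$, we find
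\begin{equation}
1-C(\theta,t)=\frac{\pi^3}{6}\,\chi\,\frac{t}{y(t)}\,\sin\theta\,F(\theta).
\label{C}
\end{equation}
Substitution into Eq.~(\ref{w}) gives
\begin{equation}
w=\frac{\Lambda t}{y},\qquad\Lambda=\frac{\pi^5}{9}I\chi^2T\approx63\chi^2T .
\label{closure}
\end{equation}
A trial $w\propto t^\nu$ with $\nu<1$ would return the exponent $(1+\nu)/2$, and $\nu>1$ violates $w(s+s')\le w(s)+w(s')$. So $\nu=1$ is the only self-consistent power. Combining Eq.~(\ref{closure}) with $2y\dot y=1/w$ gives the flow equation $dy/d\ln t=1/(2\Lambda)$, whose solution is
\begin{equation}
y=\frac{\ell}{2\Lambda},\qquad w(t)=\frac{2\Lambda^2t}{\ln(t/\tau_2)} .
\label{sol}
\end{equation}

The flow starts at $t\sim\tau_2$, where the pairs are strongly coupled and we cannot solve the problem. There $\chi$ and $T$ enter the dynamics of the pairs only through the product of their density and $U_0$, which is of order $\Lambda$ \cite{review}. Thus $\Lambda\tau_2$ is a pure number, and our input is that it is finite. Its value only adds a constant to $\ell$. The omitted separations $s\lesssim\tau_2$ add $O(\tau_2^2)$ to $G\sim\ell^2\tau_2^2$. Relative errors $O(1/\ell)$ in the flow equation integrate to a shift $O(\ln\ell)$ of $\ell$. It remains to check that the other neglected effects are no larger.

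First, Eq.~(\ref{C}) is dominated by $J\sim J_*=(4\pi G)^{-1/2}\sim\Lambda/\ell$. Thus $J_*\tau_2\sim1/\ell$: the relevant pairs dephase long before completing an oscillation, and their flips are classical jumps, as assumed. Pairs with $J\gtrsim1/\tau_2$ contribute a term $\sim\chi t\tau_2/G$ to $1-C$, a fraction $1/\ell$ of the total. Their reversible oscillations add at most $\sim\Lambda L$ to $w$, which matters only for $\ell\lesssim\ln L$. The neighbors that displace a level during a time $s$ are coupled to it by $U\sim w(s)\gg J_*$. They are therefore much closer to it than flip-flop partners are to each other. This justifies treating the surroundings of the two members of a pair as distinct, and each jump as the flip of a single neighbor.

Second, the neighbors influence one another. Let $p(s)\propto s/\ln(s/\tau_2)$ be the flip probability of a thermal TLS. About $1/p$ neighbors have $U\gtrsim w(s)$, and about one of them flips during $s$. This flip, at a moment $s'$, displaces the others by $\sim w(s)$. The density of partners is flat on this scale, so a displaced TLS is statistically in the same situation as before. It only ceases to return to the resonances it has already met. Its flip probability changes from $p(s)$ to at most $p(s')+p(s-s')$, that is, by $O(p/\ell)$. The second cumulant omitted from the exponent of Eq.~(\ref{gen}) is then of order $p^{-2}\cdot p\cdot p/\ell=1/\ell$. The same estimate applies to the action of the pair's own flips on its neighbors.

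Third, there are larger clusters. The triple amplitude is $\sim U_{ij}U_{ik}/T$ \cite{BP}. Counting triples as in Eq.~(\ref{dN}) gives $\chi^2\,d\epsilon_0\,dJ/J^2$ times logarithms, and they saturate as pairs do. Their relative contribution is $\chi$ times a power of $L$. Each further TLS that enters with a thermal energy denominator costs another factor of $\chi$. Small denominators occur when the mismatch $\omega$ of a flip-flop is taken up by other resonant pairs, as in the four-TLS processes of Ref.~\cite{BK}. These processes belong to the noise acting on $\epsilon$, and they give the resonance its wings. They cannot add to its weight, since the first iteration of Eq.~(\ref{bloch}), integrated over $\epsilon_0$, equals $gt$ for any noise. The weight beyond $\omega$ is $\sim\Lambda/\omega$, the probability that a resonant pair of that frequency is coupled more strongly than $\omega$. So the wings affect only the short-time cutoff.

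The flow stops at $t\sim\tau_1$, where $\ell=L+O(\ln L)$ and $w\sim\chi T$. By Eq.~(\ref{dN}), this energy range contains $\sim L\sin\theta$ partners with $J\sim J_*$, each met with probability $\sim1/L$ per time $\tau_1$. For $L\sin\theta\gg1$ successive flips involve different partners, and $C=e^{-t/\tau_1}$ on the scale of $\tau_1$. Equations (\ref{C})--(\ref{sol}) then give Eq.~(\ref{main}). For smaller $\theta$, Eq.~(\ref{main}) is the ensemble mean of the rate. Such TLS supply only a fraction $1/L$ of $w$.

The same equations describe the crossover to phonon-assisted relaxation. A one-phonon rate $\alpha E^3\sin^2\theta\coth(E/2T)$ adds the term $v_pt$ to $w$, with the known coefficient $v_p=\pi^6\chi\alpha T^4/24$ \cite{echo,BM}. The flow equation becomes $2(v_py+\Lambda)\,dy=d\ell$, so that $v_py^2+2\Lambda y=\ell$. With logarithmic accuracy the mean flip-flop rate, which adds to the phonon rate, is
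\begin{equation}
\frac{1}{\tau_{\rm ff}}=\frac{\pi^3}{6}\,\chi\sin\theta\,F(\theta)\,
\frac{\Lambda+\sqrt{\Lambda^2+v_pL}}{L}.
\label{ph}
\end{equation}
Here $L\gg1$ is the logarithm of the ratio of the actual relaxation and dephasing times. For $v_p\gg\Lambda^2$ the rate is proportional to $T^2/\sqrt L$. The phonons then provide the dephasing, and no input from Ref.~\cite{BK} is needed. A similar square root of the sweep rate was obtained for an ac field in Ref.~\cite{review}.

For BK7 glass, Ref.~\cite{echo} gives $\chi\approx5\times10^{-4}$ and $\alpha\approx4.7\times10^7\,$s$^{-1}$K$^{-3}$. Equation (\ref{main}) then yields $c\approx10^2$. This is ten times the earlier estimate, but the echo fit corresponds to $c\approx4\times10^3$. The phonon term in Eq.~(\ref{ph}) takes over above about $2\,$mK, so it cannot be omitted in those experiments. At $10\,$mK, where $L\approx6$, Eq.~(\ref{ph}) gives about $60\,$s$^{-1}$ for symmetric TLS, against the fitted $630\,$s$^{-1}$. With $L$ this small the numbers are only estimates. They narrow the discrepancy from a factor of $380$ to about ten, and do not remove it.

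Thus, the self-sustained relaxation rate is $\chi^3T/\ln(1/\chi)$ times the universal function in Eq.~(\ref{main}). Triples do not contribute to it, in agreement with Ref.~\cite{BP}, but the logarithmic enhancement proposed there is absent. A test without adjustable parameters is offered by the three-pulse echo, whose spectral-diffusion factor is $\exp[-t_{12}\,w(t_{23})\cos\theta]$ for pulse separations $t_{12}\ll\tau_2\ll t_{23}\ll\tau_1$. Below the phonon crossover, a plot of $t_{23}/w$ against $\ln t_{23}$ should approach a straight line of slope $1/(2\Lambda^2)$.

\end{document}
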